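\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\A}{\mathbb A}
\newcommand{\Ad}{\mathbf A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Strong approximation in families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliot-Th\'el\`ene and Harari on strong approximation with Brauer--Manin obstruction for one-parameter families of homogeneous spaces with split fibres. Harari's theorem on ramified Brauer classes is applied to a fibre product of the family with itself, instead of the total space. No local invariant then has to be computed, and the parameter is left free at the omitted place. As a by-product, the hypothesis of a rational section at that place can be weakened to local solubility of the fibres.
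\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, $v_0$ a place of $k$, and $X$ a $k$-variety with an adelic point. Strong approximation off $v_0$ asks that $X(k)$ be dense in $X(\Ad_k^{v_0})$, the adelic space with the factor at $v_0$ removed. The classical examples are the affine line and, by work of Kneser and Platonov, the simply connected almost simple groups that are isotropic at $v_0$.

In general the Brauer group imposes constraints, and one asks instead for density in the projection of the Brauer--Manin set $X(\Ad_k)^{\Br X}$. Colliot-Th\'el\`ene and Xu proved this for homogeneous spaces of the above groups with connected stabilisers (\cite{CTX1}; see \cite{BD} for other groups), and then for certain pencils of affine quadrics \cite{CTX2}. Colliot-Th\'el\`ene and Harari went on to prove the following result \cite[Th\'eor\`eme 3.5]{CTH}, of which this note gives a simpler proof.

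\begin{theoA}[Theorem \ref{main}]
Let $X$ be a smooth, geometrically integral $k$-variety and $f:X\to\A^1_k$ a morphism. Let $G$ be a semisimple, simply connected, absolutely almost simple group over $K=k(t)$. Assume that:
\begin{enumerate}
\item[(i)] the generic fibre $X_\eta$ is a homogeneous space of $G$ with connected reductive geometric stabilisers;
\item[(ii)] every fibre of $f$ is split;
\item[(iii)] $X_\eta$ has a $k_{v_0}(t)$-point, and the specialisation $G_x$ is isotropic over $k_{v_0}$ for all but finitely many $x\in k_{v_0}$;
\item[(iv)] each element of $\Br X$ is constant on $X(k_{v_0})$.
\end{enumerate}
Then $X(k)$ is dense in the projection of $X(\Ad_k)^{\Br X}$ to $X(\Ad_k^{v_0})$.
\end{theoA}

The proof needs less than (iii) and (iv) (Remark \ref{weaker}). This yields the next statement, which is proved in \cite{CTH} when $v_0$ is complex and in \cite{CTX2} when the $a_i$ are constant.

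\begin{theoB}[Theorem \ref{quadrics}]
Let $a_0,a_1,a_2,p\in k[t]$ be nonzero and pairwise coprime, with product a square in $\ov k[t]$. If the form $\langle a_0,a_1,a_2\rangle$ is isotropic over $k_{v_0}(t)$, then the conclusion of Theorem A holds for the smooth locus of $\sum a_i(t)x_i^2=p(t)$.
\end{theoB}

We now describe the method and its sources. As in \cite{CTH}, the plan is that of Harari's fibration method \cite{Ha1,Ha2}. One looks for a fibre $X_\theta$ whose Brauer--Manin set meets a given adelic open set, and applies \cite{CTX1} to that fibre.

The algebraic step provides a finite group $B$ of Brauer classes, defined away from finitely many fibres, which generates $\Br X_\theta/\Br k$ for $\theta$ in a Hilbert set. For proper fibrations, Harpaz and Wittenberg \cite[Proposition 4.1]{HW} gave a short proof of this using the coefficients $\Q/\Z(1)$. In \S\ref{secspec} we adapt their argument to open varieties. It replaces the study of stabiliser group schemes in \cite[\S2]{CTH}.

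The arithmetic step must produce an adelic point of $X_\theta$ orthogonal to $B$. In \cite{CTH} one enlarges $B$ by explicit corestricted algebras, applies the formal lemma on $X$, expresses the remaining invariants through Frobenius elements, and corrects them by a geometric Chebotarev theorem. The invariants at $v_0$ must be controlled throughout, which brings in a theorem of Florence, the Grunwald--Wang theorem and Siegel's theorem on integral points. Later forms of the fibration method also compute the invariants from residues: see \cite[Theorem 9.17]{HW} and \cite[Theorem 4.1]{HWW} for rational points, and \cite[Proposition 3.1]{CWX} for integral points and algebraic classes.

Here we only compare the values of $b\in B$ at two local points \emph{of the same fibre}. Their difference is a value of the class $p_1^*b-p_2^*b$ on a fibre product over $\A^1_k$. If this class is unramified, then $b$ is the sum of an element of $\Br X$ and a class from the base (Lemma \ref{square}), and reciprocity shows that $b$ gives no obstruction. If it is ramified, a theorem of Harari shows that the value of $b$ can be changed within a fibre at infinitely many places. Duality for finite abelian groups then lets us cancel the obstruction on $X_\theta$ without knowing its value. In particular, $\theta$ need not satisfy any condition at $v_0$.

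Correcting at auxiliary places chosen before $\theta$ is Harari's idea, and the duality argument is the one in his formal lemma \cite{Ha1}. To my knowledge, the use of the fibre product for this purpose is new. Apart from classical theorems, we quote two arithmetic results, Theorems \ref{harari} and \ref{fibres}. Both are also inputs of \cite{CTH}, the first through the formal lemma. No statement of \cite{CTH} is used.

\medskip
\noindent\textbf{Conventions and notation.}
A variety is a separated scheme of finite type over a field, always of characteristic zero. It is \emph{split} if it has a geometrically integral open subscheme. Integral schemes are nonempty. A bar denotes base change to an algebraic closure, cohomology is \'etale, and $\Br X/\Br k$ is the cokernel of $\Br k\to\Br X$.

We use the standard properties of residues \cite[\S6]{Gr}. If $Z$ is smooth and integral, $\Br Z$ is the subgroup of the torsion group $\Br k(Z)$ on which all residues at points of codimension one vanish. For a smooth divisor $D\subset Z$, residues give an exact sequence
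\[
0\to\Br Z\to\Br(Z\setminus D)\to H^1(D,\Q/\Z).
\]
Residues commute with smooth pull-back. For $Z=\A^1_k$ one has $\Br Z=\Br k$ and the last arrow is onto (Faddeev, \cite[Corollary 6.4.6]{GS}).

Over a number field, a \emph{model} of $X$ is a separated scheme $\X$ of finite type over a ring of $S$-integers $O_S$, with generic fibre $X$. For $v\notin S$, the set $\X(O_v)$ is open in $X(k_v)$. For $b\in\Br X$ and $x\in X(k_v)$ we write $b(x)\in\Q/\Z$ for the local invariant; it is locally constant in $x$. By the implicit function theorem, smooth morphisms are open on $k_v$-points, and $U(k_v)$ is dense in $X(k_v)$ if $U$ is a dense open subset of a smooth variety $X$.

\section{Specialisation of the Brauer group}\label{secspec}

This section proves Theorem \ref{spec}. The only property of the generic fibre $Y/K$ that it requires is the following:
\begin{itemize}
\item[$(*)$] $Y$ is smooth and geometrically integral, $\ov K[Y]^\times=\ov K^\times$, the group $\Pic\ov Y$ is free of finite rank, and $\Br\ov Y$ is finite.
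\end{itemize}

\begin{lem}\label{descend}
Let $g:Z\to T$ be a smooth morphism of smooth integral varieties over a field $k$, all of whose fibres are geometrically integral. If $\beta\in\Br k(T)$ and $g^*\beta\in\Br Z$, then $\beta\in\Br T$.
\end{lem}

\begin{proof}
Let $x\in T$ have codimension one, and let $z$ be the generic point of its fibre. As $k(x)$ is algebraically closed in $k(z)$, the map $H^1(k(x),\Q/\Z)\to H^1(k(z),\Q/\Z)$ is injective. It sends the residue of $\beta$ to that of $g^*\beta$, which is zero.
\end{proof}

\begin{theo}\label{spec}
Let $X$ be a smooth integral variety over a number field $k$, and $f:X\to\A^1_k$ a morphism whose generic fibre $Y$ satisfies $(*)$. Let $V\subset\A^1_k$ be a sufficiently small dense open set, and $U=f^{-1}(V)$. There are a finite subgroup $B\subset\Br U$ and a connected finite \'etale Galois cover $\widetilde V\to V$ such that
\[
B\to\Br X_\theta/\Br k
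\]
is onto for every $\theta\in V(k)$ whose fibre $\widetilde V_\theta$ is connected.
\end{theo}

\begin{proof}
Put $\mu=\Q/\Z(1)$ and $M=H^2(\ov Y,\mu)$. By $(*)$ and the Kummer sequence, $H^1(\ov Y,\mu)=0$ and there is an exact sequence
\[
0\to\Pic\ov Y\otimes\Q/\Z\to M\to\Br\ov Y\to0 .
\]
Some open subgroup of $\Gal(\ov K/K)$ fixes a basis of $\Pic\ov Y$ and a lift of each element of $\Br\ov Y$. So $\Gal(\ov K/K)$ acts on $M$ with finite image $\Delta$.

By Nagata and Hironaka, for $V$ small enough, $f:U\to V$ is the complement of a relative normal crossings divisor in a smooth proper $V$-scheme. The sheaves $R^qf_*\mu_n$ on $V$ are then locally constant and commute with base change, for all $q$ and $n$ \cite[Th.\ finitude, Appendice]{De}. Hence $f_*\mu=\mu$, $R^1f_*\mu=0$, and $R^2f_*\mu$ is the sheaf attached to the $\pi_1(V)$-module $M$. Let $\widetilde V\to V$ be the cover defined by $\pi_1(V)\to\Delta$.

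Suppose that $\widetilde V_\theta$ is connected, that is, $\Gal(\ov k/k)$ maps onto $\Delta$. The Leray spectral sequences for $U/V$ and $X_\theta/k$ give a commutative diagram with exact rows
\[
\begin{CD}
H^2(V,\mu)@>>>H^2(U,\mu)@>>>M^\Delta@>>>H^3(V,\mu)\\
@VVV @VVV @| @.\\
H^2(k,\mu)@>>>H^2(X_\theta,\mu)@>>>M^\Delta @.
\end{CD}
\]
The left vertical arrow is onto, being split by $V\to\operatorname{Spec}k$. Moreover $H^3(V,\mu)=0$. Indeed, in the Gysin sequence
\[
H^3(\A^1_k,\mu)\to H^3(V,\mu)\to\bigoplus_{m\in\A^1_k\setminus V}H^2(k(m),\Q/\Z),
\]
the groups $H^3(\A^1_k,\mu)=H^3(k,\mu)=H^3(k,\mathbb G_m)$ and $H^2(k(m),\Q/\Z)=H^3(k(m),\Z)$ vanish by class field theory (\cite[p.~199]{CF}, \cite[I, Corollary 4.17]{Mi}). Thus $H^2(U,\mu)\to H^2(X_\theta,\mu)$ is onto. By the Kummer sequence, so is $\Br U\to\Br X_\theta$.

The kernel of $\Br Y/\Br K\to\Br\ov Y$ embeds in the finite group $H^1(K,\Pic\ov Y)$, so $\Br Y/\Br K$ is finite. As $\Br U$ is torsion, it has a finite subgroup $B$ with the same image in $\Br Y/\Br K$. Lemma \ref{descend} gives $\Br U=B+f^*\Br V$, and the classes in $f^*\Br V$ become constant on $X_\theta$.
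\end{proof}

\section{The theorem}

In this section $k$ is a number field and $v_0$ is a place of $k$. We first state the two quoted results. The first is \cite[Th\'eor\`eme 2.1.1]{Ha1}, in the form given in \cite[\S1]{CT} and \cite[Theorem 13.4.1]{CTS}.

\begin{theo}[Harari]\label{harari}
Let $Z$ be a smooth, geometrically integral $k$-variety, $\mathcal Z$ a model of $Z$, and $Z_0\subset Z$ a dense open set. If $\gamma\in\Br Z_0$ vanishes on $Z_0(k_v)\cap\mathcal Z(O_v)$ for almost all $v$, then $\gamma\in\Br Z$.
\end{theo}

The second is \cite[Theorem 3.7]{CTX1}, the existence of a rational point being due to Borovoi \cite{Bo}.

\begin{theo}[Colliot-Th\'el\`ene, Xu]\label{fibres}
Let $Y$ be a homogeneous space, with connected geometric stabilisers, of a semisimple, simply connected, absolutely almost simple $k$-group which is isotropic over $k_{v_0}$. Then $Y(k)$ is dense in the projection of $Y(\Ad_k)^{\Br Y}$ to $Y(\Ad_k^{v_0})$.
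\end{theo}

The following lemma is a special case of Ekedahl's form of Hilbert's theorem \cite{Ek}. We include a proof.

\begin{lem}\label{hilbert}
Let $V\subset\A^1_k$ be a dense open set and $\widetilde V\to V$ a connected finite \'etale Galois cover. The set of $\theta\in V(k)$ with $\widetilde V_\theta$ connected is dense in $\Ad_k^{v_0}$.
\end{lem}

\begin{proof}
Let $\Delta$ be the Galois group, and let $\Omega=\prod_{v\ne v_0}\Omega_v$ be a nonempty open set with $\Omega_v=O_v$ for almost all $v$. Hilbert's theorem gives one $\theta_1\in V(k)$ with connected fibre. For each conjugacy class $c$ of $\Delta$, Chebotarev's theorem gives a place $v_c\neq v_0$ with $\theta_1\in\Omega_{v_c}$, at which this fibre is unramified with Frobenius class $c$. By strong approximation for $\A^1_k$, there is $\theta\in V(k)\cap\Omega$ so close to $\theta_1$ at each $v_c$ that the $\Delta$-torsors $\widetilde V_\theta$ and $\widetilde V_{\theta_1}$ are isomorphic over $k_{v_c}$. The image of $\Gal(\ov k/k)$ in $\Delta$ defined by $\theta$ then meets every conjugacy class, so it equals $\Delta$.
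\end{proof}

Let now $X$ be a smooth, geometrically integral $k$-variety and $f:X\to\A^1_k$ a morphism with split fibres. Then $f$ is flat, and all but finitely many of its fibres are smooth and geometrically integral. In each of the other fibres, keep only a smooth, geometrically integral open subscheme. This defines an open set $X'\subset X$ such that
\[
X'\to\A^1_k\quad\text{is smooth, with all fibres geometrically integral.}
\]
Let $V\subset\A^1_k$ be a dense open set with $U=f^{-1}(V)\subset X'$. Put
\[
Z=X\times_{\A^1_k}X',\qquad Z_0=U\times_VU\subset Z,
\]
with projections $p_1,p_2$. The morphism $p_1:Z\to X$ is smooth with geometrically integral fibres, so $Z$ is smooth and geometrically integral.

\begin{lem}\label{square}
Let $b\in\Br U$. If $p_1^*b-p_2^*b\in\Br Z_0$ lies in $\Br Z$, then $b\in\Br X+f^*\Br V$.
\end{lem}

\begin{proof}
Let $m\in\A^1_k\setminus V$, let $D=X'_m$, and let $\rho\in H^1(D,\Q/\Z)$ be the residue of $b$. Both projections are smooth on the open set $X'\times_{\A^1_k}X'$ of $Z$. Taking residues along its fibre $D\times_{k(m)}D$ therefore gives $p_1^*\rho=p_2^*\rho$. Restricting to $\ov D\times\{d\}$, for a closed point $d$ of $\ov D$, shows that $\rho$ vanishes on $\ov D$. Since $\ov D$ is connected, $\rho$ comes from some $\rho_m\in H^1(k(m),\Q/\Z)$.

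By Faddeev's sequence there is $\beta\in\Br V$ with residue $\rho_m$ at every such $m$. Then $\alpha=b-f^*\beta$ lies in $\Br X'$, and
\[
p_1^*\alpha=p_2^*\alpha+(p_1^*b-p_2^*b)\in\Br Z .
\]
Lemma \ref{descend}, applied to $p_1$, gives $\alpha\in\Br X$.
\end{proof}

Let $\X$ be a model of $X$ over $O_S$ and $B\subset\Br U$ a finite subgroup. Put
\[
B_0=B\cap(\Br X+f^*\Br V),\qquad\widehat B=\Hom(B,\Q/\Z).
\]
For $v\notin S$ and $\chi\in\widehat B$, let $\Omega_v(\chi)$ be the set of $t\in V(k_v)$ above which there are two points $x,y\in\X(O_v)$ with
\begin{equation}\label{pair}
b(x)-b(y)=\chi(b)\qquad\text{for all }b\in B.
\end{equation}
This set is open, because it is the image of an open subset of $Z_0(k_v)$ under the smooth morphism $Z_0\to V$. Let $E\subset\widehat B$ be the set of those $\chi$ for which $\Omega_v(\chi)\neq\emptyset$ for infinitely many $v$.

\begin{prop}\label{generate}
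Every character of $B$ which vanishes on $B_0$ lies in the subgroup generated by $E$.
\end{prop}

\begin{proof}
By duality, it is enough to show that an element $b\in B$ killed by all $\chi\in E$ lies in $B_0$. Let $\mathcal Z$ be a model of $Z$. For almost all $v$, both projections map $\mathcal Z(O_v)$ into $\X(O_v)$, and $\Omega_v(\chi)$ is empty for each of the finitely many $\chi\notin E$. For such $v$ and any $(x,y)\in Z_0(k_v)\cap\mathcal Z(O_v)$, the character defined by \eqref{pair} lies in $E$, so $b(x)=b(y)$. Theorem \ref{harari} gives $p_1^*b-p_2^*b\in\Br Z$, and Lemma \ref{square} gives $b\in B_0$.
\end{proof}

We can now find the required fibre.

\begin{theo}\label{fibration}
Let $X$ be a smooth, geometrically integral $k$-variety, and $f:X\to\A^1_k$ a morphism with split fibres whose generic fibre satisfies $(*)$. Let $(P_v)\in X(\Ad_k)^{\Br X}$, and assume:
\begin{itemize}
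\item[(L)] for all but finitely many $\theta\in k$, there is $Q\in X_\theta(k_{v_0})$ such that $\alpha(Q)=\alpha(P_{v_0})$ for all $\alpha\in\Br X$.
\end{itemize}
Let $W\subset X(\Ad_k^{v_0})$ be an open neighbourhood of $(P_v)_{v\ne v_0}$. Then $X_\theta(\Ad_k)^{\Br X_\theta}$ meets $X(k_{v_0})\times W$ for infinitely many $\theta\in k$.
\end{theo}

\begin{proof}
Take $V$, $U$, $B$ and $\widetilde V$ as in Theorem \ref{spec}, with $U\subset X'$. Write each $b\in B_0$ as $\alpha_b+f^*\beta_b$ with $\alpha_b\in\Br X$ and $\beta_b\in\Br V$. We may assume that
\[
W=\prod_{v\in S\setminus\{v_0\}}W_v\times\prod_{v\notin S}\X(O_v),
\]
where $S$ contains $v_0$ and the archimedean places, and $\X$ is a model over $O_S$. Enlarge $S$ so that the $\alpha_b$ extend to $\X$, the morphism $f$ extends to $\X\to\A^1_{O_S}$, and
\begin{equation}\label{onto}
f(\X(O_v))=O_v\qquad\text{for all }v\notin S.
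\end{equation}
The last condition follows from the Lang--Weil estimates and Hensel's lemma, because $X'$ spreads out to an open subscheme of $\X$ which is smooth over $\A^1_{O_S}$ with geometrically integral fibres. For $v\in S\setminus\{v_0\}$, let $W'_v$ be the set of $x\in W_v\cap U(k_v)$ such that $\alpha_b(x)=\alpha_b(P_v)$ for all $b\in B_0$. It is open and nonempty, and so is $f(W'_v)$.

\smallskip
\emph{Choice of the fibre.} For each $\chi\in E$, choose a set $T_\chi$ of $|B|$ places $v\notin S$ with $\Omega_v(\chi)\ne\emptyset$, these sets being pairwise disjoint. By Lemma \ref{hilbert}, there are infinitely many $\theta\in V(k)$ such that $\widetilde V_\theta$ is connected and
\begin{itemize}
\item $\theta\in f(W'_v)$ for $v\in S\setminus\{v_0\}$;
\item $\theta\in\Omega_v(\chi)$ for $\chi\in E$ and $v\in T_\chi$;
\item $\theta\in O_v$ for all other $v\notin S$.
\end{itemize}
Fix any such $\theta$ outside the finite set excluded in (L).

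\smallskip
\emph{A first adelic point.} Choose points $Q_v\in X_\theta(k_v)$ as follows. At $v_0$ take the point given by (L). For $v\in S\setminus\{v_0\}$ take $Q_v\in W'_v$. For $v\in T_\chi$ take $x_v,y_v\in\X(O_v)$ above $\theta$ satisfying \eqref{pair}, and put $Q_v=x_v$. At the other places take $Q_v\in\X(O_v)$, using \eqref{onto}. Then $(Q_v)$ is an adelic point of $X_\theta$ lying in $X(k_{v_0})\times W$. It defines a character
\[
\psi\in\widehat B,\qquad\psi(b)=\sum_vb(Q_v).
\]
For $b\in B_0$ we have $\alpha_b(Q_v)=\alpha_b(P_v)$ for all $v$, both sides being zero if $v\notin S$. The hypothesis on $(P_v)$ and the reciprocity law for $\beta_b(\theta)\in\Br k$ give
\[
\psi(b)=\sum_v\alpha_b(P_v)+\sum_v\operatorname{inv}_v\beta_b(\theta)=0 .
\]

\smallskip
\emph{Correction.} By Proposition \ref{generate} we can write $\psi=\sum_{\chi\in E}n_\chi\chi$ with $0\le n_\chi<|B|$. For each $\chi\in E$, replace $x_v$ by $y_v$ at $n_\chi$ of the places of $T_\chi$. By \eqref{pair}, each replacement subtracts $\chi$ from $\psi$. The resulting adelic point of $X_\theta$ still lies in $X(k_{v_0})\times W$ and is orthogonal to $B$. As $B$ maps onto $\Br X_\theta/\Br k$, it is orthogonal to $\Br X_\theta$.
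\end{proof}

\begin{theo}\label{main}
Under the hypotheses of Theorem A, the set $X(k)$ is dense in the projection of $X(\Ad_k)^{\Br X}$ to $X(\Ad_k^{v_0})$.
\end{theo}

\begin{proof}
Put $Y=X_\eta$, so that $\ov Y=\ov G/H$ with $H$ connected. The variety $\ov G$ has only constant units, and $\Pic\ov G=\Br\ov G=0$. Sansuc's exact sequence for the $H$-torsor $\ov G\to\ov Y$ then shows that $\ov Y$ has only constant units, that $\Pic\ov Y$ is the character lattice of $H$, and that $\Br\ov Y$ is the finite group $\Pic H$ (\cite[Proposition 6.10]{Sa}; see \cite[Propositions 2.2 and 2.6]{CTX1}). Thus $(*)$ holds.

Let $(P_v)\in X(\Ad_k)^{\Br X}$, and let $W$ be an open neighbourhood of its projection. The $k_{v_0}(t)$-point in (iii) specialises to a point of $X_\theta(k_{v_0})$ for all but finitely many $\theta\in k$. By (iv), condition (L) holds.

By spreading out $G$ and its action, and by (iii), the homogeneous space $X_\theta$ of $G_\theta$ satisfies the hypotheses of Theorem \ref{fibres} for all but finitely many $\theta\in k$. Theorem \ref{fibration} provides such a $\theta$ for which $X_\theta(\Ad_k)^{\Br X_\theta}$ meets $X(k_{v_0})\times W$. Theorem \ref{fibres} then gives a point of $X_\theta(k)$ in $W$.
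\end{proof}

\begin{rem}\label{weaker}
The stabilisers need not be reductive. The $k_{v_0}(t)$-point and hypothesis (iv) served only to verify (L). Under (iv), for instance, the $k_{v_0}(t)$-point can be replaced by the condition that $X_\theta(k_{v_0})\neq\emptyset$ for all but finitely many $\theta\in k$.
\end{rem}

\section{The equation $\sum_{i=0}^2a_i(t)x_i^2=p(t)$}

This section is not needed for Theorem A. Let $a_0,a_1,a_2,p\in k[t]$ be nonzero and pairwise coprime, and let $X$ be the smooth locus of the hypersurface of $\A^4_k$ defined by this equation. The case where $pa_0a_1a_2$ is not a square in $\ov k[t]$ is treated in \cite[Th\'eor\`eme 4.2]{CTH}. In the other case (iv) may fail, but (L) still holds.

\begin{theo}\label{quadrics}
Suppose that $pa_0a_1a_2$ is a square in $\ov k[t]$ and that $\langle a_0,a_1,a_2\rangle$ is isotropic over $k_{v_0}(t)$. Then $X(k)$ is dense in the projection of $X(\Ad_k)^{\Br X}$ to $X(\Ad_k^{v_0})$.
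\end{theo}

\begin{proof}
Put $F=k_{v_0}$, and let $f:X\to\A^1_k$ be given by $t$. By coprimality, the fibres of $f$ are geometrically integral, and $a_i=c_ir_i^2$, $p=cr^2$ with $c_i,c\in k^\times$ and $r_i,r\in k[t]$. The form $q=\langle c_0,c_1,c_2\rangle$ is isotropic over $F(t)$, hence over $F$. Let $V$ be the open set $rr_0r_1r_2\neq0$. The substitution $y_i=r_ix_i/r$ identifies $f^{-1}(V)$ with $Y\times V$, where $Y$ is the affine quadric $q(y)=c$. This quadric has an $F$-point. It is a homogeneous space, with tori as geometric stabilisers, of the group $\mathrm{Spin}(q)$, which is isotropic over $F$. By Remark \ref{weaker}, it remains to check (L).

We use \cite[Proposition 4.1 and Lemma 4.4]{CTX2}: the group $\Br Y_F/\Br F$ has order at most $2$ and maps onto $\Br Y_{F(t)}/\Br F(t)$; and, $q$ being isotropic, a class $\xi\in\Br Y_F$ not coming from $\Br F$ takes two values on $Y(F)$.

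By Lemma \ref{descend} applied to $X'_F\to\A^1_F$, the group $\Br X_F/\Br F$ embeds in $\Br Y_{F(t)}/\Br F(t)$. If it is zero, (L) is clear. Otherwise it has order $2$ and is generated by a class $\alpha=\xi+f^*\beta$, where $\beta\in\Br V_F$ by the same lemma. Since $2\alpha$ is constant, $\alpha$ takes at most two values on $X(F)$. It takes two values on $X_\theta(F)=Y(F)$ for every $\theta\in V(k)$. Hence (L) holds.
\end{proof}

\end{document}
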